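# The Moore–Penrose inverse in a shortly graded Lie algebra, by one orthogonal projection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tevelev proved that every element $e\in\mathfrak g_1$ of a shortly graded simple Lie algebra has a unique Moore–Penrose inverse. We prove this by projecting the grading element orthogonally onto $[e,\mathfrak g_{-1}]$. The argument uses only the Jacobi identity and adjoints of linear maps. It gives a formula for the inverse and works unchanged over $\mathbb R$. We also give a short proof of Tevelev's criteria for Moore–Penrose orbits.

## 1. The theorem and its known proofs

Let $\mathfrak g=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$ be a graded complex simple Lie algebra. Let $G$ be the corresponding simply connected group and $L\subset G$ the connected subgroup with Lie algebra $\mathfrak g_0$. Fix any compact real form $\mathfrak k_0$ of $\mathfrak g_0$. As in [T1], this means the Lie algebra of a maximal compact subgroup $K_0\subset L$.

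An *$\mathfrak{sl}_2$-triple* $(e,h,f)$ consists of possibly zero elements satisfying
$$[e,f]=h,\qquad [h,e]=2e,\qquad [h,f]=-2f.$$

**Theorem A** (Tevelev [T1, Theorem 1]). *For every $e\in\mathfrak g_1$ there is exactly one $\mathfrak{sl}_2$-triple $(e,h,f)$ with $h\in i\mathfrak k_0$ and $f\in\mathfrak g_{-1}$.*

The element $f$ is the *Moore–Penrose inverse* of $e$. For the block grading of $\mathfrak{sl}_{n+m}$ it is the classical generalized inverse of a matrix [P1].

### Previous proofs

I know of two routes that avoid the classification.

1. **Tevelev's proof** [T1, §§1–2]; see also [T2, §4.4]. It obtains a triple from the graded Jacobson–Morozov theorem. It uses Kostant's description of all possible $h$ as an affine space and takes the shortest one. To show that this element lies in $i\mathfrak k_0$, it introduces a second compact form adapted to $h$, and uses the conjugacy of compact forms under a parabolic subgroup. The representation theory of $\mathfrak{sl}_2$ verifies the hypothesis of this argument.

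2. **The Jordan route.** The space $\mathfrak g_1$ is a positive Hermitian Jordan triple system. The spectral theorem for such systems [Lo, §3] gives $e=\sum\lambda_je_j$ with orthogonal tripotents $e_j$ and $\lambda_j>0$. One takes $f=\sum\lambda_j^{-1}e_j^*$, with $*$ as in §2. This is the generalized inverse studied in [FGSS] and [K]. Here the work lies in the spectral theorem, which rests on the associativity of odd powers and the orthogonality relations for tripotents. Uniqueness needs a further argument.

### What is new

The theorem is Tevelev's. The contribution here is the proof in §3, which rests on the following description:

> $h$ is the orthogonal projection onto $[e,\mathfrak g_{-1}]$ of the element $c$ that acts on $\mathfrak g_j$ by $2j$.

The proof uses none of the results listed in 1 and 2. It does not assume that $e$ lies in any $\mathfrak{sl}_2$-triple, and it neither conjugates nor decomposes $e$. It also yields the formula $f=(\operatorname{ad}e)^\dagger c$ (§4).

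Section 5, which is not needed for Theorem A, proves Theorems 2 and 3 of [T1] together. It replaces the conjugation argument of [T1] by the fact that a normal operator with real eigenvalues is self-adjoint.

Some ingredients have classical models. Penrose [P2] characterized $A^+$ as the shortest least-squares solution of $AX=I$. Identity (4) below is a form of Kostrikin's identity for elements with $(\operatorname{ad}e)^3=0$; see [B]. Step 3 is the Lie form of the familiar replacement of an inner inverse $Y$ of a matrix $A$ by $YAY$.

## 2. Notation: the conjugate transpose

This section is the standard set-up. It does not involve $e$, and it is valid for any $\mathbb Z$-grading of $\mathfrak g$.

All derivations of $\mathfrak g$ are inner, so there is $c\in\mathfrak g_0$ with
$$[c,x]=2jx\qquad(x\in\mathfrak g_j).$$
The subgroup $\exp(i\mathbb Rc)$ is compact and central in $L$, so it lies in $K_0$. Thus $c\in i\mathfrak k_0$.

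Every compact subgroup of $G$ lies in a compact real form of $G$ (É. Cartan; see [H, Ch. VI, §2]). So $\mathfrak k_0$ lies in a compact real form $\mathfrak k$ of $\mathfrak g$. This extension is only a convenience; §4.3 shows how to do without it.

Define $x\mapsto x^*$ to be $-1$ on $\mathfrak k$ and $+1$ on $i\mathfrak k$. Let $B$ be the Killing form. Then $*$ is a conjugate-linear involution, $\langle u,v\rangle=B(u,v^*)$ is an inner product, and
$$[u,v]^*=[v^*,u^*],\qquad (\operatorname{ad}u)^*=\operatorname{ad}(u^*),\qquad c^*=c. \tag{1}$$
The middle identity is the invariance of $B$. The other two give $\mathfrak g_j^*=\mathfrak g_{-j}$.

Call $x$ *Hermitian* if $x^*=x$. The Hermitian elements of $\mathfrak g_0$ are exactly those of $i\mathfrak k_0$.

## 3. Proof of Theorem A

Put $E=\operatorname{ad}e$, so that $E^*=\operatorname{ad}e^*$. The orthogonal complement of the image of a linear map is the kernel of its adjoint. Hence
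$$\mathfrak g_0=E\mathfrak g_{-1}\oplus(\mathfrak g_0\cap\ker E^*). \tag{2}$$
Decompose $c$ accordingly:
$$c=h+z,\qquad h=[e,y]\ \text{ with } y\in\mathfrak g_{-1},\qquad [e^*,z]=0. \tag{3}$$

The grading is short, so $E^3=0$. Leibniz's rule therefore gives, for all $u,v\in\mathfrak g$,
$$0=E^3[u,v]=3[E^2u,Ev]+3[Eu,E^2v]=3E[Eu,Ev]. \tag{4}$$

**Step 1: $[h,e]=2e$.** Since $z$ commutes with $e^*$ and $c$ commutes with $[e^*,e]\in\mathfrak g_0$,
$$E^*Ez=[[e^*,e],z]=[[e,e^*],h]=[Ee^*,Ey].$$
By (4), $EE^*Ez=0$. Pairing with $Ez$ gives $E^*Ez=0$, and pairing this with $z$ gives $Ez=0$. Thus $[h,e]=[c,e]=2e$.

**Step 2: $h$ is Hermitian.** The element $z$ commutes with both $e$ and $e^*$, and hence so does $z^*$. Therefore
$$h-h^*=z^*-z\in\ker E^*\cap\ker E.$$
So $h-h^*$ is orthogonal to $h\in\operatorname{im}E$ and to $h^*\in\operatorname{im}E^*$. It is then orthogonal to itself, and $h=h^*$.

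**Step 3: the element $f$.** Put $f=\tfrac12[y,h]$. By Step 1,
$$[e,f]=\tfrac12[h,h]+\tfrac12[y,-2e]=h.$$
Since $\mathfrak g_{-1}$ is abelian, every $v\in\mathfrak g_{-1}$ with $[e,v]=h$ satisfies
$$[h,v]=[[e,y],v]=[[e,v],y]=[h,y]=-2f. \tag{5}$$
Taking $v=f$ shows that $(e,h,f)$ is a triple of the required kind.

**Step 4: uniqueness.** Let $(e,h',f')$ be another such triple. The element $c-h'$ is Hermitian and commutes with $e$, so it commutes with $e^*$. Thus $c=[e,f']+(c-h')$ is a decomposition according to (2), and $h'=h$. Now (5) with $v=f'$ gives $-2f'=-2f$. ∎

## 4. Complements

### 4.1. A formula

**Corollary.** *The Moore–Penrose inverse $f$ of $e$ is the shortest of the vectors $v$ that minimize $\|[e,v]-c\|$. That is, $f=E^\dagger c$, where $E^\dagger$ is the ordinary pseudoinverse of the linear map $E$.*

*Proof.* By (3), $Ef=h$ is the orthogonal projection of $c$ onto $\operatorname{im}E$. It remains to show that $f\perp\ker E$.

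The spaces $\mathfrak g_j$ are mutually orthogonal and $\ker E$ is graded, so it suffices to consider $d\in\mathfrak g_{-1}\cap\ker E$. Such a $d$ commutes with $e$ and $y$, hence with $h$. Therefore
$$-2\langle f,d\rangle=\langle[h,f],d\rangle=\langle f,[h,d]\rangle=0.\qquad∎$$

### 4.2. Real algebras and subalgebras

Section 3 uses neither simplicity nor complex scalars. It applies to any finite-dimensional real or complex shortly graded Lie algebra with a grading element $c$, an involution $*$ and an inner product satisfying (1).

For a real semisimple algebra with a Cartan involution $\theta$ such that $\theta c=-c$, take $x^*=-\theta x$ and $\langle u,v\rangle=B(u,v^*)$. This gives the real version of the theorem [T1, §6] directly.

For an arbitrary grading and $k\ne0$ with $\mathfrak g_{\pm2k}=0$, apply §3 to $\mathfrak g_{-k}\oplus\mathfrak g_0\oplus\mathfrak g_k$ with grading element $c/k$. This is the form in which the theorem is used in [T3, Basic Lemma].

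### 4.3. Doing without the extension of $\mathfrak k_0$

The following variant of Steps 1 and 2 does not use Cartan's theorem.

Define $*$ on $\mathfrak g_0$ only, as $-1$ on $\mathfrak k_0$ and $+1$ on $i\mathfrak k_0$. Averaging over $K_0$ gives an inner product on $\mathfrak g$ for which $\operatorname{ad}x^*$ is the adjoint of $\operatorname{ad}x$ for all $x\in\mathfrak g_0$. Hence $B(u,v^*)$ is an inner product on $\mathfrak g_0$, and we take orthogonal complements with respect to it.

Put $M=E\mathfrak g_{-1}$ and $Z=\mathfrak g_0\cap\ker E$. Invariance and nondegeneracy of $B$ give $M^\perp=Z^*$. The Jacobi identity gives $[Z,M]\subset M$, and (4) gives $[M,M]\subset Z$.

Write $c=h+z$ with $h\in M$ and $z\in Z^*$. The Hermitian element $b=[z,z^*]=[z^*,h]$ lies in $M$. So $[z^*,b]\in M$, while $[z^*,b]^*=[h,b]\in Z$. Thus $[z^*,b]\in M\cap Z^*=0$, and
$$\|b\|^2=B(z,[z^*,b])=0.$$
So $\operatorname{ad}z$ is normal. It has the same kernel as $\operatorname{ad}z^*$, which gives $[z,e]=0$ and $[h,e]=2e$.

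Finally, $h-h^*=z^*-z$ lies both in $M+M^*$ and in its orthogonal complement $Z^*\cap Z$, so it vanishes. Steps 3 and 4 go through with $\mathfrak g_0=M\oplus Z^*$ in place of (2).

## 5. The criteria for Moore–Penrose orbits

Now let $\mathfrak g=\bigoplus_j\mathfrak g_j$ be any $\mathbb Z$-grading of a complex simple Lie algebra. The trivial grading $\mathfrak g=\mathfrak g_0$ is allowed. Keep the notation $L$, $\mathfrak k_0$ and $*$.

For $e\in\mathfrak g_k$, call a triple $(e,h,f)$ *homogeneous* if $h\in\mathfrak g_0$ and $f\in\mathfrak g_{-k}$. Call it *Hermitian* if in addition $h^*=h$.

Fix a homogeneous triple $(e,h,f)$. Write $\mathfrak g^{>n}$ and $\mathfrak g^{\ge n}$ for the sums of the eigenspaces of $\operatorname{ad}h$ with eigenvalues $>n$ and $\ge n$. Put
$$\mathfrak n=\mathfrak g_0\cap\mathfrak g^{>0},\qquad \mathfrak q=\mathfrak g_0\cap\mathfrak g^{\ge0}.$$

**Theorem B** (Tevelev [T1, Theorems 2 and 3]). *Every element of $\operatorname{Ad}(L)e$ extends to a Hermitian triple if and only if $[e,\mathfrak n]=0$. Such an extension is unique. In particular, for the trivial grading, a nonzero nilpotent orbit has this property if and only if it has height $2$, that is, $(\operatorname{ad}e)^3=0$.*

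From [T1] I keep two ideas: take the shortest vector of $h+\mathfrak n$, and test necessity on the elements $\exp(\operatorname{ad}\xi)e$ with $\xi\in\mathfrak n$.

We use three elementary facts, with $E=\operatorname{ad}e$.

* **(a)** By the structure of finite-dimensional $\mathfrak{sl}_2$-modules, $\operatorname{ad}h$ is diagonalizable with integer eigenvalues, $\ker E\subset\mathfrak g^{\ge0}$, and $\ker E\cap\operatorname{im}E\subset\mathfrak g^{>0}\subset\operatorname{im}E$.
* **(b)** The form $B$ is nondegenerate on $\mathfrak g_0$ and pairs opposite eigenspaces of $\operatorname{ad}h$. So the $B$-annihilator of $\mathfrak n$ in $\mathfrak g_0$ is $\mathfrak q$.
* **(c)** For $x\in h+\mathfrak n$, the operator $\operatorname{ad}x$ is triangular with diagonal part $\operatorname{ad}h$. So it preserves each $\mathfrak g^{>n}$, and its eigenvalues there are integers greater than $n$.

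**Lemma.** *The coset $h+\mathfrak n$ contains exactly one Hermitian element $h_0$.*

*Proof.* A Hermitian $x\in\mathfrak n$ is zero, because $\|x\|^2=B(x,x)=0$ by (b). This proves uniqueness.

Let $h_0$ be the element of $h+\mathfrak n$ orthogonal to $\mathfrak n$. By (b), $h_0^*\in\mathfrak q$. The Hermitian element $[h_0,h_0^*]$ therefore lies in $[h+\mathfrak n,\mathfrak q]\subset\mathfrak n$, so it is zero. Thus $\operatorname{ad}h_0$ is normal. Its eigenvalues are real by (c), so it is self-adjoint. Since $\operatorname{ad}$ is injective, $h_0^*=h_0$. ∎

*Proof of Theorem B.*

**Uniqueness.** Let $(e,h',f')$ be a Hermitian triple. Then $h'-h\in\mathfrak g_0\cap\ker E\cap\operatorname{im}E\subset\mathfrak n$, so
$$h'=h_0. \tag{6}$$
The difference of two choices of $f'$ lies in $\ker E$ and has weight $-2$ for $h_0$. It vanishes by (a), applied to $(e,h_0,f')$.

**Sufficiency.** Suppose $[e,\mathfrak n]=0$. Then $[h_0,e]=2e$. By (a), $h_0=Ey$ for some $y\in\mathfrak g_{-k}$. Decompose $y$ into eigenvectors of the self-adjoint operator $\operatorname{ad}h_0$ on $\mathfrak g_{-k}$. Since $E$ raises eigenvalues by $2$, the component $f_0$ of eigenvalue $-2$ satisfies $Ef_0=h_0$. So $(e,h_0,f_0)$ is a Hermitian triple. The hypothesis also holds for every $L$-conjugate of $(e,h,f)$, so the conclusion holds on the whole orbit.

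**Necessity.** Let $\xi\in\mathfrak n$ and $u_t=\exp(t\operatorname{ad}\xi)$. Then $u_t\mathfrak n=\mathfrak n$ and $u_th\in h+\mathfrak n$. So the triple $(u_te,u_th,u_tf)$ determines the same coset $h+\mathfrak n$, and hence the same $h_0$.

If every $u_te$ extends to a Hermitian triple, then (6) gives $[h_0,u_te]=2u_te$ for all $t$. Differentiating at $t=0$ gives
$$[h_0,[\xi,e]]=2[\xi,e].$$
But $[\xi,e]\in\mathfrak g^{>2}$, so $[\xi,e]=0$ by (c).

**The trivial grading.** A nilpotent $e$ lies in some triple by the Jacobson–Morozov theorem, and now $\mathfrak n=\mathfrak g^{>0}$. On an irreducible $\mathfrak{sl}_2$-module of highest weight $m$, the operator $E$ kills all vectors of positive weight exactly when $m\le2$. This is also exactly when $E^3=0$ on that module. ∎
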